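\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\wis}[1]{\mathtt{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title{Noncommutative ramification and irrational character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{LB} L. Le Bruyn found that the singularities of a quiver variety sit exactly where its trace order fails to be Azumaya. We show that the ramification of a trace order can also obstruct the rationality of a quotient variety of representations. As a result, the $SL_2$-character variety of a closed non-orientable surface of genus $k\geq 3$ is rational for $k=3$, and unirational but not stably rational for every $k\geq 4$. For $k=4$ its unramified Brauer group is zero. The obstruction is a torsion cohomology class which is not the second Chern class of a torsion element of the Grothendieck group.
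\end{abstract}

\maketitle

\section{Introduction.}

The question whether quotient varieties of representations are rational goes back to C. Procesi \cite{Pro67}, see \cite{LBsurvey} for its history. For $n$-dimensional representations of a free algebra, rationality is known for $n\leq 5$, the last case being due to P. Belmans \cite{Bel}. Stable rationality for the divisors of $420$ was obtained by C. Bessenrodt and L. Le Bruyn \cite{BLB}. After free algebras come the algebras with one quadratic relation: preprojective algebras and their multiplicative relatives, the group algebras of closed surfaces. The rationality of the $GL_n$-representation varieties of surface groups was studied by A. Rapinchuk, V. Benyash-Krivets and V. Chernousov in \cite{RBC} and \cite{BC}. Passing to the quotient is a different problem, because the quotient map carries a Brauer class.

This class belongs to the \emph{trace order}. For an algebra $A$ and a dimension vector $\alpha$, write $\wis{rep}_\alpha\,A$ for the scheme of representations and $\wis{iss}_\alpha\,A$ for its quotient by basechange. The trace order $\int_\alpha A$ consists of the equivariant matrix valued functions on $\wis{rep}_\alpha\,A$, see \cite{Pro87}. It is an Azumaya algebra over the locus of simple representations \cite{Artin}. For deformed preprojective algebras it governs the local geometry of the quotient.

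\begin{theorem}[L. Le Bruyn \cite{LB}]
Let $\alpha$ be the dimension vector of a simple representation of $\Pi_\lambda$. A point of $\wis{iss}_\alpha\,\Pi_\lambda$ is smooth if and only if it lies in the Azumaya locus of $\int_\alpha\Pi_\lambda$. This locus is the whole variety precisely when $\wis{iss}_\alpha\,\Pi_\lambda$ is a coadjoint orbit of the necklace Lie algebra.
\end{theorem}

Here we use the trace order to decide a birational question. The fundamental group of the closed non-orientable surface of genus $k$ is
\[
\pi_k=\langle\, x_1,\dots,x_k \mid x_1^2x_2^2\cdots x_k^2=1\,\rangle .
\]
Let $\wis{rep}\,\pi_k$ be the variety of homomorphisms $\pi_k\to SL_2(\C)$. Its quotient $\wis{iss}\,\pi_k$ under conjugation is the \emph{character variety}.

Recall that a variety is \emph{retract rational} if the identity map of some dense open subset factors through an open subset of an affine space. A smooth projective variety $X$ has a \emph{decomposition of the diagonal} if
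\[
[\Delta_X]=[\,pt\times X\,]+Z
\]
in the Chow group of $X\times X$, where no component of $Z$ dominates the second factor. Our main result solves the rationality problem for the varieties $\wis{iss}\,\pi_k$.

\begin{theorem}\label{main}
For $k\geq 3$ the variety $\wis{iss}\,\pi_k$ is irreducible and unirational of dimension $3k-6$, and the following are equivalent.
\begin{enumerate}
\item $k=3$.
\item $\wis{iss}\,\pi_k$ is rational.
\item $\wis{iss}\,\pi_k$ is stably rational.
\item $\wis{iss}\,\pi_k$ is retract rational.
\item The smooth projective models of $\wis{iss}\,\pi_k$ have a decomposition of the diagonal.
\end{enumerate}
\end{theorem}

The reason is that the ramification of the trace order falls into two disjoint pieces. M. Artin and D. Mumford \cite{AM} used disconnected ramification to produce an unramified Brauer class on the conic bundle of an order. We need an obstruction on the \emph{centre} of the order, and Brauer classes do not suffice: for $k=4$ the unramified Brauer group is zero (proposition~\ref{brauer}).

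Instead we attach to one of the two pieces a class in $H^3(-,\Q/\Z)$, and prove that it is not a sum of Gysin images from smooth projective varieties of lower dimension. That such classes obstruct stable rationality is an idea of O. Benoist and J. C. Ottem \cite{BO}, who detect them by Steenrod operations. We detect ours by torsion in $K_0$, in the spirit of \cite{AH}, using a $K$-theoretic form of the K\"unneth property studied by B. Totaro \cite{Totaro}.

The separation into two pieces comes from the torsion in $H_1(\pi_k,\Z)$. The method therefore does not settle Procesi's problem, nor the case of orientable surfaces.

The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are formal. For $(4)\Rightarrow(5)$ see \cite[\S 1]{CTP}. The remaining steps are distributed over the paper as follows.
\[
\begin{array}{ccccc}
(1) & \overset{\S 2}{\Longrightarrow} & (2) & \Longrightarrow & (3)\\[4pt]
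{\scriptstyle \S 3,\,\S 4}\,\big\Uparrow\phantom{\scriptstyle \S 3,\,\S 4} & & & & \big\Downarrow\\[4pt]
(5) & & \Longleftarrow & & (4)
\end{array}
\]

\section{Noncommutative ramification}

All fields contain $\C$. We write $(u,v)$ for a quaternion algebra and for its Brauer class, $\tr$ for the reduced trace, and $[a,b]=aba^{-1}b^{-1}$. As $-1$ is a square we have $(u,u)=0$, and the relation $(s/u,1-s/u)=0$ becomes
\begin{equation}\label{steinberg}
(u,u-s)=(s,u(u-s)).
\end{equation}

We first recall some classical facts on pairs $a,b\in SL_2$, see \cite[Ch. 3]{MR}. Over an algebraically closed field the traces $x=\tr a$, $y=\tr b$ and $y'=\tr ab$ can be prescribed freely, and $t=\tr[a,b]$ equals $x^2+y^2+y'^2-xyy'-2$. Equivalently,
\begin{equation}\label{fricke}
(2y-xy')^2-(x^2-4)\,y'^2=-4(x^2-t-2).
\end{equation}
If $t\neq 2$ the pair is irreducible and is determined up to conjugacy by $x,y,y'$. If moreover these traces lie in a subfield $L$, then $1,a,b,ab$ span a quaternion algebra over $L$. Its elements $2a-x$ and $ab-ba$ anticommute and have squares $x^2-4$ and $t-2$. Reading \eqref{fricke} as a conic in $y,y'$ we obtain the following.

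\begin{lemma}\label{pair}
Let $x,t\in L$ satisfy $(x^2-4)(t-2)(x^2-t-2)\neq 0$ and $(x^2-4,\,x^2-t-2)=0$ in $\Br L$. Then the algebra $(x^2-4,\,t-2)$ contains elements $a,b$ of reduced norm one with $\tr a=x$ and $\tr[a,b]=t$.
\end{lemma}

By the classification of surfaces we may replace the defining relation of $\pi_k$ by either of
\begin{align}
[a,b]\,x_3^2\cdots x_k^2&=1 &&(k\geq 3),\label{pres1}\\
[a,b]\,cdcd^{-1}\,x_5^2\cdots x_k^2&=1 &&(k\geq 4).\label{pres2}
\end{align}

Consider the representations for which the adjoint action on $\mathfrak{sl}_2$ is irreducible. They form an open set, which is nonempty by \eqref{pres1}. By Poincar\'e duality $H^2(\pi_k,\mathfrak{sl}_2)$ is the space of coinvariants of $\mathfrak{sl}_2$ twisted by the orientation character, so it vanishes at these points. Hence they are smooth points of $\wis{rep}\,\pi_k$. They are also simple representations, so they form a principal $PGL_2$-bundle over a smooth open subset
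\[
X^\circ\subset\wis{iss}\,\pi_k .
\]
Over $X^\circ$ the trace order is an Azumaya algebra $\mathcal{A}$ of degree two, and the universal representation maps $\pi_k$ to its elements of reduced norm one.

\begin{proposition}\label{basic}
For $k\geq 3$ the variety $\wis{iss}\,\pi_k$ is irreducible and unirational of dimension $3k-6$. It is rational for $k=3$, that is, implication $(1)\Rightarrow(2)$ of theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
If $x^2=C$ in $SL_2$, then $\tr(x)\,x=C+1$ and $\tr(x)^2=\tr C+2$. So $C$ has at most two square roots, unless $C=-1$, whose square roots form a surface. Let $Z_j^{\pm}\subset SL_2^j$ be given by $x_1^2\cdots x_j^2=\pm1$. Forgetting the last matrix gives
\[
\dim Z_{j+1}^{\pm}\leq\max(3j,\ \dim Z_j^{\mp}+2).
\]
Starting from $\dim Z_1^+=0$ and $\dim Z_1^-=2$ we find $\dim Z_j^-\leq 3j-3$ for $j\geq 2$. Hence the part of $\wis{rep}\,\pi_k=Z_k^+$ lying over $Z_{k-1}^-$ has dimension at most $3k-4$.

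Every component of $Z_k^+$ has dimension at least $3k-3$, and therefore dominates $SL_2^{k-1}$. The generic fibre is obtained by taking a square root of $\tr(x_1^2\cdots x_{k-1}^2)+2$. If this function were a square, it would be the square of a regular invariant. That is impossible, because for $x_3=\dots=x_{k-1}=1$ it becomes
\[
\tr(x_1)\tr(x_2)\tr(x_1x_2)-\tr(x_1)^2-\tr(x_2)^2+4,
\]
which has degree one in $\tr(x_1x_2)$. This proves irreducibility and gives the dimension.

For unirationality use \eqref{pres1}, and take $x_3,\dots,x_k$ and $x=\tr a$ as parameters. Then $t=\tr[a,b]$ is known. The choice of $y,y'$ is a point of the conic \eqref{fricke}. The choice of matrices $a,b$ with these traces and with the prescribed commutator is a point of a torsor under a one-dimensional torus. This torsor has a point as soon as $(x^2-4,t-2)$ splits. Now substitute $x=v+(t+2)/4v$. Then $x^2-t-2$ is a square, so the conic is rational. Moreover $x^2-4=(x^2-t-2)+(t-2)$ is a norm for the extension by $\sqrt{t-2}$, so the torsor is rational too.

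For $k=3$ the presentation \eqref{pres1} shows that $\wis{iss}\,\pi_3$ is birational to the cubic $r^2=x^2+y^2+y'^2-xyy'$, where $r=\tr x_3$. Projection from the double point at the origin makes it rational.
\end{proof}

From now on $k\geq 4$ and we use the presentation \eqref{pres2}. Put
\[
\tau=c\,x_5\cdots x_k,\qquad f=\tr\tau\in\C[\wis{iss}\,\pi_k].
\]
The square of $\tau$ is trivial in the abelianization of $\pi_k$. Choose a smooth projective variety $X$ containing $X^\circ$ as a dense open subset, such that $f$ extends to a morphism $f:X\to\PP^1$.

\begin{proposition}\label{ramification}
The Brauer class of $\mathcal{A}$ is unramified on $X$ away from the two fibres $f^{-1}(2)$ and $f^{-1}(-2)$.
\end{proposition}

\begin{proof}
Suppose that it ramifies along a prime divisor of $X$. Over the completion of $\C(X)$ along this divisor, $\mathcal{A}$ becomes a division algebra $D$. The valuation extends to $D$, and since $D$ is a ramified quaternion algebra its residue ring is a commutative field. Elements of reduced norm one are units of the valuation ring of $D$. So the universal representation reduces to a homomorphism from $\pi_k$ to the multiplicative group of a field. It sends $\tau$ to $\pm1$, whence $f=\tau+\tau^{-1}$ reduces to $\pm 2$.
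\end{proof}

A similar analysis of the ramification was carried out for knot groups by T. Chinburg, A. Reid and M. Stover \cite{CRS}.

\section{Central obstructions}

In this section $X$ is any smooth projective complex variety. We will show that a decomposition of the diagonal allows one to cut a Brauer class along the pieces of its ramification, after pulling back to a variety with simple $K$-theory.

Say that a variety $V$ has the \emph{K\"unneth property} if the product map
\[
G_0(V)\otimes K_0(T)\longrightarrow G_0(V\times T)
\]
is onto for every smooth projective $T$. Here $G_0$ is the Grothendieck group of coherent sheaves, which equals $K_0$ for smooth varieties. Affine spaces have the property by homotopy invariance. By the localization sequence it passes to open subsets, and it holds for $V$ if it holds for a closed subset of $V$ and for its complement.

For smooth $X$ let $F^2K_0(X)$ be the subgroup of classes supported in codimension at least two. These are the classes with rank zero and trivial determinant. On $F^2K_0(X)$ the Chern class $c_2$ is additive, and $-c_2$ sends a class to its cycle of codimension two \cite[\S 15.3]{Fulton}. Consequently, for a morphism $i:W\to X$ of smooth projective varieties,
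\begin{equation}\label{chern}
\begin{aligned}
c_2(i_*\kappa)&=-i_*c_1(\kappa) &&\text{if $\dim W=\dim X-1$ and $\kappa$ has rank zero,}\\
c_2(i_*\kappa)&=\phantom{-}i_*c_2(\kappa) &&\text{if $\dim W=\dim X$ and $\kappa\in F^2K_0(W)$,}
\end{aligned}
\end{equation}
and in both cases $i_*\kappa\in F^2K_0(X)$. We take Chern classes in integral cohomology. We identify $\Q/\Z$ with the roots of unity, and denote the Bockstein map $H^j(-,\Q/\Z)\to H^{j+1}(-,\Z)$ by $\delta$.

Brauer classes will be tested on points with values in the field
\[
E=\Omega((u))((w)),
\]
where $\Omega$ is algebraically closed and of infinite transcendence degree over $\C$. It is the fraction field of the strictly henselian valuation ring $\mathcal{O}=\Omega[[u]]+w\,\Omega((u))[[w]]$. An $E$-point of a projective variety extends to an $\mathcal{O}$-point, and the image of the closed point is called its \emph{centre}.

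\begin{theorem}\label{obstruction}
Assume that $X$ has a decomposition of the diagonal. Let $f:X\to\PP^1$ be a morphism, and let $\theta$ be a Brauer class on the complement of $f^{-1}(\{2,-2\})$. Let $U$ be a smooth irreducible quasi-projective variety with the K\"unneth property, and let $g:U\dashrightarrow X$ be a rational map such that $h=f\circ g$ extends to a morphism $U\to\PP^1\setminus\{2,-2\}$.

Then $\theta_U=g^*\theta$ lies in $\Br U$, and there is a class $\beta\in\Br U$ such that for every $\phi\in U(E)$
\[
\beta(\phi)=\begin{cases}\theta_U(\phi)&\text{if $h(\phi)$ has centre $2$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Write $X_\pm=f^{-1}(\pm2)$ and lift $\theta$ to $\vartheta\in H^2(X\setminus(X_+\cup X_-),\Q/\Z)$. As the two fibres are disjoint, its boundary splits as
\[
\partial\vartheta=\partial_+\vartheta+\partial_-\vartheta\in H^3_{X_+}(X,\Q/\Z)\oplus H^3_{X_-}(X,\Q/\Z).
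\]
Let $\gamma\in H^3(X,\Q/\Z)$ be the image of $\partial_+\vartheta$.

\smallskip
\emph{Step 1: there is a torsion class $\kappa\in F^2K_0(X)$ with $c_2(\kappa)=-\delta\gamma$.}
For each component of the cycle $Z$ in the decomposition of the diagonal, let $e_j:W_j\to X$ be a resolution of its image in the second factor. The component lifts birationally to $X\times W_j$. Let the decomposition act on $\gamma$. The term $pt\times X$ acts by zero, and so do, for degree reasons, the terms with $\dim W_j<\dim X-1$. Hence
\[
\gamma=\sum_j e_{j*}\gamma_j,\qquad \gamma_j\in H^1(W_j,\Q/\Z),\quad \dim W_j=\dim X-1 .
\]
Each $\delta\gamma_j$ is the first Chern class of a line bundle $L_j$ of finite order, say $N$. The class $[L_j]-1$ is killed by $1+[L_j]+\dots+[L_j]^{N-1}$, which is $N$ plus a nilpotent element. So it is killed by a power of $N$. By \eqref{chern} we can take $\kappa=\sum_j e_{j*}([L_j]-1)$.

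\smallskip
\emph{Step 2: transport to a compactification of $U$.}
Choose a smooth projective compactification $Y$ of $U$ such that $h$ extends to $Y$ and $D=Y\setminus U$ is a simple normal crossing divisor, with components $i_j:D_j\to Y$. The fibres $Y_\pm=h^{-1}(\pm2)$ lie in $D$. Choose a birational morphism $\rho:Y'\to Y$ from a smooth projective variety on which $g$ becomes a morphism $g':Y'\to X$.

Since $fg'=h\rho$, the operator $\rho_*g'^*$ acts on cohomology over open subsets of $\PP^1$ and on cohomology with supports in fibres, compatibly with boundary maps. It also acts on $K_0$. Let $\vartheta_Y$, $\gamma_Y$ and $\kappa_Y$ be the images of $\vartheta$, $\gamma$ and $\kappa$.

The class $\vartheta_Y$ is defined on $Y\setminus(Y_+\cup Y_-)$ and agrees generically with $g^*\vartheta$, so $\theta_U\in\Br U$. The class $\gamma_Y$ is the image of $\partial_+\vartheta_Y$. Finally $\kappa_Y$ is torsion, and $c_2(\kappa_Y)=-\delta\gamma_Y$ by \eqref{chern}.

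\smallskip
\emph{Step 3: $\gamma_Y=\sum_j i_{j*}v_j$ for some $v_j\in H^1(D_j,\Q/\Z)$.}
On $Y\times U$ the class of the diagonal is a sum of external products, by the K\"unneth property. The localization sequence then gives an identity
\begin{equation}\label{Kdiag}
[\mathcal{O}_{\Delta_Y}]=\sum_l \xi_l\boxtimes\eta_l+\sum_j(1\times i_j)_*\,\varepsilon_j
\end{equation}
in $K_0(Y\times Y)$, with $\xi_l,\eta_l\in K_0(Y)$ and $\varepsilon_j\in K_0(Y\times D_j)$.

Let \eqref{Kdiag} act on $\kappa_Y$. The integers $\chi(Y,\kappa_Y\xi_l)$ vanish because $\kappa_Y$ is torsion. Thus $\kappa_Y=\sum_j i_{j*}\kappa_j$, where $\kappa_j\in K_0(D_j)$ is the image of $\kappa_Y$ under the correspondence $\varepsilon_j$. Each $\kappa_j$ is again torsion. So it has rank zero, and $c_1(\kappa_j)=\delta v_j'$ for some $v_j'\in H^1(D_j,\Q/\Z)$. By \eqref{chern},
\[
\delta\Big(\gamma_Y-\sum_j i_{j*}v_j'\Big)=0 .
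\]
The class in brackets therefore comes from $H^3(Y,\Q)$.

Now apply the Chern character to \eqref{Kdiag} and use Grothendieck--Riemann--Roch. The rational cohomology class of $\Delta_Y$ becomes a sum of products of classes of even degree and of classes pushed forward from the $Y\times D_j$. The former act by zero in odd degree. Hence $H^3(Y,\Q)=\sum_j i_{j*}H^1(D_j,\Q)$, which completes this step.

\smallskip
\emph{Step 4: construction of $\beta$.}
Let $\tilde v_j\in H^3_D(Y,\Q/\Z)$ be the Gysin image of $v_j$ with supports. By step 3 and the exact sequence of the pair $(Y,U)$ there is a class $\tilde\beta\in H^2(U,\Q/\Z)$ with
\[
\partial\tilde\beta=\partial_+\vartheta_Y-\sum_j\tilde v_j\quad\text{in }H^3_D(Y,\Q/\Z).
\]
Let $\beta$ be its image in $\Br U$. We now read this identity in \'etale cohomology.

Take $\phi\in U(E)$ with centre $y\in Y$. Let $Y_y$ be the strict henselization at $y$, and let $U_y$ be the inverse image of $U$ in it. Since $\mathcal{O}$ is strictly henselian, $\phi$ factors through $U_y$. The inverse image of $D_j$ in $Y_y$ is empty or strictly local, so $\tilde v_j$ vanishes on $Y_y$. Moreover $\partial$ is injective on $H^2(U_y,\Q/\Z)$, because $H^2(Y_y,\Q/\Z)=0$.

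If $y\notin Y_+$, then $\partial_+\vartheta_Y$ vanishes on $Y_y$, and so $\tilde\beta=0$ on $U_y$. If $y\in Y_+$, then $\partial_-\vartheta_Y$ vanishes on $Y_y$, and so $\tilde\beta=\vartheta_Y$ on $U_y$.
\end{proof}

\section{A family of representations}

We now construct a variety $U$ on which the conclusion of theorem~\ref{obstruction} fails for the trace order of $\pi_k$. On $\A^3$ with coordinates $s,x,z$ write
\[
p(x)=x^2-4,\qquad q(x)=x^2-s-4,
\]
and likewise $p(z)$ and $q(z)$. Let $B\subset\A^3$ be the open set where
\[
s(s+4)\,p(x)\,q(x)\,p(z)\,q(z)\neq 0 .
\]
For a unit $m$ on $B$ let $C_m\to B$ be the smooth conic bundle $\xi^2-s\eta^2=m\zeta^2$, whose class is $(s,m)$. Define
\[
m_1=p(x)q(x),\qquad m_2=p(z),\qquad m_3=p(x)q(z),
\]
\[
U=C_{m_1}\times_B C_{m_2}\times_B C_{m_3}.
\]

\begin{proposition}\label{family}
For $k\geq4$ there is a rational map $g:U\dashrightarrow X^\circ$ such that $f\circ g=z$ and $g^*[\mathcal{A}]=(s,p(x))$.
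\end{proposition}

\begin{proof}
Over $L=\C(U)$ the three classes $(s,m_i)$ vanish. Put $t=s+2$. By \eqref{steinberg} we have $(p(x),q(x))=(s,m_1)=0$. Lemma~\ref{pair} gives elements $a,b$ of norm one in $H=(s,p(x))$ with $\tr a=x$ and $\tr[a,b]=t$.

Next put $t'=z^2-t$, so that $t'-2=q(z)$ and $z^2-t'-2=s$. As $(p(z),s)=0$, the lemma gives elements $c,d$ of norm one with $\tr c=z$ and $\tr[c,d]=t'$ in the algebra
\[
(p(z),q(z))=(s,p(z)q(z))=(s,p(x)m_2m_3)=H .
\]
The identity $\tr(cc')+\tr(cc'^{-1})=\tr(c)\tr(c')$, applied to $c'=dcd^{-1}$, gives $\tr(cdcd^{-1})=z^2-t'=t$. So $cdcd^{-1}$ and $[a,b]^{-1}$ have the same irreducible minimal polynomial. By the Skolem--Noether theorem we can conjugate the pair $c,d$ to make them equal. With $x_5=\dots=x_k=1$ the relation \eqref{pres2} holds, and $\tr\tau=z$.

The pair $a,b$ is absolutely irreducible because $t\neq2$. If its adjoint action were reducible over $\bar L$, it would lie in the normalizer of a torus. Since $\tr a\neq 0$, the element $a$ would lie in the torus and $b$ outside it. Then $[a,b]=a^2$, contradicting $q(x)\neq0$. So the character of our representation is an $L$-point of $X^\circ$. The fibre of $\mathcal{A}$ at this point is spanned by $1,a,b,ab$, hence equals $H$.
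\end{proof}

\begin{proposition}\label{kunneth}
The variety $U$ has the K\"unneth property.
\end{proposition}

\begin{proof}
The property makes sense for a smooth variety $S$ with an Azumaya algebra, using the Grothendieck groups of modules over that algebra on $S$ and on $S\times T$. It depends only on the Brauer class. We use two decompositions, both compatible with multiplication by $K_0(T)$.
\begin{itemize}
\item For a smooth conic bundle over $S$ with class $\theta$, the group $K_0$ is $K_0(S)\oplus K_0(S,\theta)$, see \cite[\S 8]{Quillen}. For a fibre product of conic bundles with classes $\theta_i$, the same resolution of the diagonal in each factor gives the summands $K_0(S,\sum_{i\in I}\theta_i)$, one for each subset $I$.
\item For a smooth quadric surface bundle over $S$, the group $K_0$ is $K_0(S)^{2}\oplus K_0(\tilde S,\mathcal{C}_0)$. Here $\tilde S$ is the discriminant double cover and $\mathcal{C}_0$ is the even Clifford algebra, see \cite{Swan} and \cite[Thm. 4.2]{Kuz}.
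\end{itemize}
By the first of these it suffices to prove the property for $C_m$, where $m$ runs through the seven nonempty products of $m_1,m_2,m_3$ modulo squares. The locus $\zeta=0$ in $C_m$ is the double cover $\tilde B=B(\sqrt s)$, an open subset of $\A^3$. So we only have to treat the affine part $\xi^2-s\eta^2=m$. There are three cases.

\smallskip
\emph{Case 1: $m$ is one of $p(z)$, $p(x)q(z)$, $p(x)q(x)p(z)$, $p(x)p(z)q(z)$.}
After exchanging $x$ and $z$ if necessary, $m=p(x)\,n$ with $n$ independent of $x$. Substitute $\xi=(x-2)n\,\xi_1$ and $\eta=(x-2)n\,\eta_1$. The equation becomes
\[
(x-2)\big(n(\xi_1^2-s\eta_1^2)-1\big)=4 .
\]
So the affine part is an open subset of the affine space with coordinates $s,z,\xi_1,\eta_1$.

\smallskip
\emph{Case 2: $m=p(x)q(x)$.}
The equation reads
\[
s\,(p(x)-\eta^2)=p(x)^2-\xi^2 .
\]
Where $p(x)\neq\eta^2$ we solve for $s$ and obtain an open subset of $\A^4$. Where $p(x)=\eta^2$ we have $\xi=\pm p(x)$. The conic $x^2-4=\eta^2$ is isomorphic to $\mathbb{G}_m$, so this locus consists of two disjoint open subsets of $\A^3$.

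\smallskip
\emph{Case 3: $m=q(x)\,n$, with $n=q(z)$ or $n=p(z)q(z)$.}
Let $S$ be the open subset $s(s+4)p(z)q(z)\neq0$ of the $(s,z)$-plane. After dividing $\xi$ and $\eta$ by $n$, the affine part is open in the quadric surface bundle over $S$ with diagonal form
\[
\langle\,1,\ -(s+4),\ -n,\ ns\,\rangle .
\]
Its discriminant is $s(s+4)$. The cover $\tilde S$ is therefore an open subset of the $(\mu,z)$-plane, where
\[
s=(\mu-1)^2/\mu,\qquad s+4=(\mu+1)^2/\mu .
\]
Over $\tilde S$ the form is the norm form of $(\mu,n)$, so this is the class of $\mathcal{C}_0$. Now $-\mu\,q(z)=(\mu+1)^2-\mu z^2$ is a norm for the extension by $\sqrt\mu$, whence $(\mu,q(z))=0$. Thus $\mathcal{C}_0$ has class $0$ or $(\mu,p(z))$. The conic bundle of the latter class has the K\"unneth property by the computation of case 1, with $\mu$ in the role of $s$. It follows that $(\tilde S,\mathcal{C}_0)$ has the property. Hence so have the quadric bundle and its open subsets.
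\end{proof}

Let $r=\sqrt{4+w}=2+w/4+\cdots\in\C[[w]]$. Consider the two $E$-points of $B$ given by
\begin{equation}\label{points}
s=w,\qquad x=2+u,\qquad z=\pm(r+uw).
\end{equation}
At these points our functions have the following classes modulo squares in $E$.
\[
\begin{array}{c|c|c|c|c|c}
x-2 & x+2 & q(x) & z\mp2 & z\pm2 & q(z)\\ \hline
u & 1 & u & w & 1 & uw
\end{array}
\]
So $m_1,m_2,m_3$ have classes $1,w,w$, and all three conics have $E$-points. We choose lifts $\phi_+,\phi_-\in U(E)$ of the points \eqref{points}. Observe that $z(\phi_\pm)$ has centre $\pm2$, and that $(s,p(x))$ takes the nonzero value $(w,u)$ at both.

\begin{proposition}\label{classes}
Let $\beta\in\Br U$ vanish at every $E$-point at which $s$ is a square. Then $\beta=(s,m)$, where $m$ is a product of some of the functions
\[
x-2,\quad x+2,\quad q(x),\quad z-2,\quad z+2,\quad q(z).
\]
In particular, $\beta(\phi_+)=\beta(\phi_-)$.
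\end{proposition}

\begin{proof}
The Brauer group of a field maps onto that of a smooth projective conic over it. For a smooth conic bundle the fibres are geometrically integral, so a class from the function field of the base is unramified if its pullback is. Applying this three times, we see that $\beta$ comes from a class $\beta_0\in\Br B$.

Every $E$-point of $B$ at which $s$ is a square lifts to $U$. So the pullback $\tilde\beta_0$ of $\beta_0$ to $\tilde B$ vanishes at all $E$-points. With $\sigma^2=s$, the variety $\tilde B$ is the complement in $\A^3$ of the rational surfaces
\[
\sigma=0,\quad \sigma=\pm2i,\quad x=\pm2,\quad z=\pm2,\quad x^2=\sigma^2+4,\quad z^2=\sigma^2+4 .
\]
Let $\chi\in H^1(\C(D),\Q/\Z)$ be the residue of $\tilde\beta_0$ along one of them, say $D$. If $\chi\neq0$, then $\chi$ ramifies at some divisorial valuation of $\C(D)$, because smooth projective rational surfaces are simply connected. Completing first along $D$ and then at this valuation gives an embedding
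\[
\C(\tilde B)\subset\C(D)((w))\subset\Omega((u))((w))
\]
under which the residue of $\tilde\beta_0$ stays nonzero. This contradicts the vanishing at $E$-points. Hence $\tilde\beta_0\in\Br\A^3=0$.

Being split by $\sqrt s$, the class $\beta_0$ has the form $(s,m')$ for a rational function $m'$. Its residue along a prime divisor of $\A^3$ other than $s=0$ is therefore zero or the class of $s$. Along $s=-4$ it is zero. So we can choose $m$ as in the statement such that $\beta_0-(s,m)$ is unramified on $\mathbb{G}_m\times\A^2$. The Brauer group of this variety is zero, whence $\beta_0=(s,m)$.

Finally, by the table, $(s,z-2)$ and $(s,z+2)$ vanish at both $\phi_+$ and $\phi_-$. The function $s$ and the other four functions take equal values at the two points.
\end{proof}

We can now close the circle of implications.

\begin{theorem}
If $k\geq4$, then $X$ has no decomposition of the diagonal. Hence implication $(5)\Rightarrow(1)$ of theorem~\ref{main} holds.
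\end{theorem}

\begin{proof}
Suppose it has one. By proposition~\ref{ramification} and purity, $[\mathcal{A}]$ defines a Brauer class $\theta$ on the complement of $f^{-1}(\{2,-2\})$. By propositions~\ref{family} and~\ref{kunneth}, theorem~\ref{obstruction} applies to $U$ with $h=z$ and $\theta_U=(s,p(x))$. Let $\beta\in\Br U$ be the class it provides.

At an $E$-point where $s$ is a square $\theta_U$ vanishes, and hence so does $\beta$. By proposition~\ref{classes} we get $\beta(\phi_+)=\beta(\phi_-)$. But theorem~\ref{obstruction} gives
\[
\beta(\phi_+)=(w,u)\neq0\qquad\text{and}\qquad\beta(\phi_-)=0,
\]
a contradiction.
\end{proof}

The existence of a decomposition of the diagonal is a birational invariant of smooth projective varieties, so no model of $\wis{iss}\,\pi_k$ has one when $k\geq 4$. We end by checking that the invariant of Artin and Mumford misses this.

\begin{proposition}\label{brauer}
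The unramified Brauer group of $\wis{iss}\,\pi_4$ is zero.
\end{proposition}

\begin{proof}
A general character of $\pi_4$ is determined by $s,x,z$, by the remaining traces of the pairs $a,b$ and $c,d$, and by an isomorphism between their quaternion algebras which sends $cdcd^{-1}$ to $[a,b]^{-1}$. By \eqref{fricke} the traces range over conics of classes $(s,m_1)$ and $(s,m_2)$. The isomorphisms form a torsor under a one-dimensional torus, which has a point over exactly those fields that split $(s,m_3)$. So $\wis{iss}\,\pi_4$ is birational to $U$.

An unramified class vanishes at all $E$-points, since $\Br\mathcal{O}=0$. By proposition~\ref{classes} and the relations $(s,m_i)=0$, it equals
\[
\epsilon_1(s,x-2)+\epsilon_2(s,z-2)+\epsilon_3(s,p(x)),\qquad\epsilon_i\in\Z/2 .
\]
At the two points $(s,x,z)=(w,u^{-1},u^{-2})$ and $(w,u^{-2},u^{-1})$ the functions $p$ and $q$ of both variables are squares, so these points lift to $U$. They give $\epsilon_1=0$ and $\epsilon_2=0$. Evaluating at $\phi_+$ then gives $\epsilon_3=0$.
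\end{proof}

\end{document}
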